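\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\paragraph{Proof.}}{\hfill $\square$\\}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{\bf Bi-Hamiltonian hierarchies on arbitrary time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite-field Lax hierarchies and their bi-Hamiltonian structures are extended from regular time scales to all time scales, including unions of intervals and Cantor sets. The Lax operator may have any order and any number of sources. The construction rests on a trace form on an algebra of first-order $\Delta$-jets, which also gives a proof of the Jacobi identity for the whole Poisson pencil. On regular time scales one closed formula for the quadratic Poisson tensor is obtained. The Ablowitz-Kaup-Newell-Segur and Kaup-Broer hierarchies and soliton solutions serve as examples.
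\end{abstract}

\section{Introduction}

A soliton equation on a time scale contains a field system, a lattice system and a $q$-discrete system as special cases. It should also describe media that are continuous in some places and discrete in others. The simplest such medium is a line with one gap. This time scale is not regular, so it lies outside the existing Hamiltonian theory, as do periodic unions of intervals and the Cantor set.

G\"urses, Guseinov and Silindir \cite{GGS} carried the Gelfand-Dickey construction over to time scales, and the $R$-matrix theory for regular time scales was developed in \cite{BSS}. The work closest to ours is that of Szablikowski, B\l aszak and Silindir \cite{SBS}. On a regular time scale they introduced a trace on $\delta$-pseudo-differential operators and derived the linear Poisson tensor and the Hamiltonians. Their quadratic tensor is defined through a recursion operator, without a direct check of the Jacobi identity. The review \cite{BS} gives this tensor separately in the differential and the difference case, both of which are well understood \cite{Adler,OS,PS,DKVW}. Lax pairs and Darboux transformations on time scales have also been studied, see \cite{HBM,Fang}. To our knowledge, no bi-Hamiltonian theory has been available without regularity.

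The aim of this article is to remove the regularity assumption. On every time scale, and for every order and number of sources, we construct commuting flows (Theorem \ref{flows}), a Poisson pencil (Theorem \ref{pencil}) and Hamiltonians in involution that generate the flows with respect to both tensors (Theorem \ref{biham}). On regular time scales we recover the flows and the linear tensor of \cite{SBS}, and we find a formula for the quadratic tensor that holds at dense and scattered points alike (Theorem \ref{regular}).

Several of our tools are borrowed. First-order systems and their resolvents are used as by Drinfeld and Sokolov \cite{DS}. Nonlocal tensors are treated as linear relations, following Dorfman \cite{Dorfman}. The derivation of Poisson structures from isotropic subalgebras comes from \cite{STS,EL,LM}, and the Hamiltonians are found by a version of Tu's trace identity \cite{Tu}. What we add is an algebra in which these tools work on any time scale, and a nonlinear substitute for $\Delta$-smoothness of the fields.

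In Section \ref{s2} we fix the calculus, and in Section \ref{s3} the phase space. The algebra of jets and its trace are introduced in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the hierarchies and their Hamiltonian structures, and Section \ref{s7} contains examples. The comparison with $\delta$-pseudo-differential operators is proved in the Appendix.

\section{Calculus on time scales}\label{s2}

Let $\TT\subset\mathbb R$ be any closed set with $x_*=\inf\TT<x^*=\sup\TT$. As usual, $\sigma$ is the forward jump, $\mu(x)=\sigma(x)-x$ and $Ef=f^\sigma=f\circ\sigma$. The time scale is regular when $\sigma$ is a bijection whose inverse is the backward jump. We do not assume this.

Put $\lfloor t\rfloor=\max\{x\in\TT:x\le t\}$. The measure $\Delta x$ is the image of Lebesgue measure on $(x_*,x^*)$ under $t\mapsto\lfloor t\rfloor$, and equalities of functions are understood almost everywhere. If $f$ is locally Lipschitz on $\TT$, its linear interpolation across the gaps has derivative $\Delta f(\lfloor t\rfloor)$ for almost all $t$. Hence, for locally Lipschitz matrix functions,
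\[
f^\sigma=f+\mu\Delta f,\qquad \Delta(fg)=(\Delta f)g+f^\sigma\Delta g,\qquad
\int_x^y\Delta f\,\Delta x=f(y)-f(x).
\]

Let $\langle x\rangle=1+|x|+|\sigma(x)|$. We use three classes of scalar or matrix functions:
\begin{itemize}
\item $\cB$, the measurable functions that are $O(\langle x\rangle^{j})$ for some $j$;
\item $\cS$, the measurable functions that are $O(\langle x\rangle^{-j})$ for every $j$;
\item $\cW$, the locally Lipschitz functions $f$ with $\Delta f\in\cS$.
\end{itemize}
Then $\mu\in\cB$, and $\cS$ is an ideal of $\cB$ consisting of integrable functions. The class $\cW$ is an algebra whose elements have limits $f(x_*)$ and $f(x^*)$. For compact $\TT$ we simply have $\cB=\cS=L^\infty$. Smooth dependence on parameters or fields always means that the derivatives stay in the same class, with locally uniform bounds.

Two things fail without regularity. The shift $E$ has no inverse, so $\delta^{-1}u$ cannot be expanded in powers of $\delta$. Moreover, $\Delta$-smooth functions need not form an algebra: on $(-\infty,0]\cup[1,\infty)$ the function $\Delta(x^2)=x+\sigma(x)$ is discontinuous. We therefore use first derivatives only.

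\section{$\Delta$-differential systems}\label{s3}

On a regular time scale, where $\delta u=\Delta u+u^\sigma\delta$, the Lax operators of \cite{SBS} with $k=0$ are
\begin{equation}\label{L}
L=\sum_{i=0}^Nu_i\delta^i+\psi\delta^{-1}\varphi,\qquad
\sum_{i=0}^{N-1}(-\mu)^{N-1-i}u_i+(-\mu)^N\psi\varphi=a .
\end{equation}
Here $\psi$ is a row and $\varphi$ a column of $M$ sources, and $u_N$, $a$ are fixed functions. The case $k=1$ is derived from this one at the end of Section \ref{s6}.

Let $N\ge1$, $M\ge0$, $n=N+M\ge2$ and $a,u_N,1/u_N\in\cB$. On an arbitrary time scale we replace $Lf_1=\lambda f_1$ by
\begin{equation}\label{sys}
\begin{split}
&\Delta f_i=f_{i+1}+b_if_1\quad(i<N),\qquad \Delta f_{N+s}=\varphi_sf_1\quad(1\le s\le M),\\
&u_N\Delta f_N+\sum_{j=1}^Nu_{j-1}f_j+\sum_{s=1}^M\psi_sf_{N+s}=\lambda f_1 .
\end{split}
\end{equation}
The fields $b_i$ make $f_2,\dots,f_N$ quasi-derivatives of $f_1$. For smooth fields on a regular time scale they can be absorbed into the $u_j$. We write \eqref{sys} as
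\[
\Delta F=UF,\qquad U=q+\lambda A,\qquad A=\be\,e_1^{\rm T},\qquad \be=e_N/u_N ,
\]
where $e_i$ is the standard basis. The fields fill the first column and the $N$-th row of $q$.

Let $T=1+\mu q$ and $\chi(q)=(\det T-1)/\mu$. This is a polynomial in $\mu$ and $q$, equal to $\tr q$ at $\mu=0$. The phase space $\cM$ consists of all $q\in\cB$ of the above form with
\[
\chi(q)=-a/u_N .
\]
For $b_i=0$ this is the constraint in \eqref{L}. A \emph{tangent vector} at $q$ is a matrix $X\in\cS$, supported in the first column and the $N$-th row, with $\tr(X\adj T)=0$.

The cofactor of $T_{N1}$ is $(-\mu)^{N-1}$, so
\begin{equation}\label{det}
\det(1+\mu U)=\det T-(-\mu)^N\lambda/u_N .
\end{equation}
Thus at each point $1+\mu U$ is invertible as a Laurent series in $\lambda^{-1}$. Since $\TT$ has countably many gaps, $T_c=1+\mu(q+cA)$ is invertible everywhere for all but countably many real $c$. Define
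\begin{equation}\label{pi0}
\pi_0\xi=T\xi A-A\xi T .
\end{equation}
This expression does not change if $q$ is replaced by $q+cA$.

\begin{lemma}\label{tangent}
A matrix $X\in\cS$ is a tangent vector if and only if it lies pointwise in the image of $\pi_0$. In that case $X=\pi_0\zeta$ with $\zeta\in\cS$ depending smoothly on $q$ and $X$.
\end{lemma}
\begin{proof}
At each point the tangency conditions define a space of dimension $2n-2$. Indeed, the functional $\tr(X\adj T)$ is the trace when $\mu=0$, and it is nonzero on $A$ when $\mu\ne0$. The matrix $\pi_0\xi$ satisfies these conditions. If $T_c$ is invertible, then
\[
\pi_0\xi=[T_c\xi,AT_c^{-1}]\,T_c .
\]
The commutator with a matrix of rank one is a map of rank $2n-2$, which proves the first claim.

The map $u_N\pi_0$ is polynomial in $(\mu,q)$ and has constant rank. Its Moore-Penrose inverse is therefore a smooth semialgebraic function on an affine space. Continuous semialgebraic functions on such a space grow at most polynomially \cite[Proposition 2.6.2]{BCR}, and the second claim follows.
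\end{proof}

\section{The algebra of $\Delta$-jets}\label{s4}

Let $\epsilon$ be a central symbol with $\epsilon^2=\mu\epsilon$. Consider the associative algebra of $n\times n$ matrices
\[
\mathfrak d=\{g=g_0+\epsilon g_1:\ g_0\in\cB,\ g_1\in\cS\}
\]
with the trace form and the inner product
\begin{equation}\label{trace}
\Tr g=\int_\TT\tr g_1\,\Delta x,\qquad (g,g')=\Tr(gg').
\end{equation}
Since $(gg')_1=g_0g_1'+g_1g_0'+\mu g_1g_1'$, the inner product is symmetric, and hence ad-invariant.

Put $\hat g=g_0+\mu g_1$. To $g$ we assign the vector field
\begin{equation}\label{anchor}
\varrho_q(g)=g_1+\hat gq-qg_0=g_1T+[g_0,q]
\end{equation}
on the space of all matrices $q$. Expanding both sides, one finds
\begin{equation}\label{prod}
\varrho_q(gg')=\varrho_q(g)g_0'+\hat g\,\varrho_q(g'),\qquad
\tr\big(\varrho_q(g)\adj T\big)=\det T\,\tr g_1 .
\end{equation}
For constant $g$, the derivative of $\varrho_q(g)$ in a direction $Y$ is $\hat gY-Yg_0$. Together with \eqref{prod}, this gives the commutator of the vector fields $X=\varrho(g)$ and $X'=\varrho(g')$ for $q$-dependent $g,g'$:
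\begin{equation}\label{comm}
[X,X']=\varrho\big(\partial_Xg'-\partial_{X'}g-[g,g']\big).
\end{equation}

We need two kinds of elements. For $V\in\cW$ and $\xi\in\cS$ let
\[
JV=V+\epsilon\Delta V,\qquad \ell(\xi)=-\mu\xi A+\epsilon[\xi,A].
\]
Their vector fields are
\[
\varrho_q(JV)=D_qV:=\Delta V+V^\sigma q-qV,\qquad \varrho_q(\ell(\xi))=\pi_0\xi,
\]
and their inner product is
\begin{equation}\label{pair}
(JV,\ell(\xi))=-\int_\TT\tr\big(\xi\,(V^\sigma A-AV)\big)\,\Delta x .
\end{equation}

A \emph{boundary condition} is a Lie subalgebra $\mathfrak b$ of pairs of matrices $(v_*,v^*)$ on which the form $\tr(v^*w^*)-\tr(v_*w_*)$ vanishes. We write $V\in\cW_{\mathfrak b}$ if $V\in\cW$ and $(V(x_*),V(x^*))\in\mathfrak b$. Unless stated otherwise we take $V(x_*)=V(x^*)$, which covers periodic and rapidly decreasing fields.

\begin{lemma}\label{iso}
The spaces $J\cW_{\mathfrak b}$ and $\mathfrak l=\ell(\cS)$ are isotropic Lie subalgebras of $\mathfrak d$. So is $\ker\varrho_q$, if $T$ is invertible everywhere.
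\end{lemma}
\begin{proof}
By the Leibniz rule $JV\,JV'=J(VV')$, and $\Tr J(VV')$ is the boundary term that vanishes on $\mathfrak b$. Next, $\ell(\xi)\ell(\eta)=\ell(-\mu\xi A\eta)$ and $\Tr\ell(\xi)=0$. Finally, \eqref{prod} shows that $\ker\varrho_q$ is closed under multiplication and that $\Tr$ vanishes on it.
\end{proof}

\section{Lax hierarchies}\label{s5}

Let $\lambda=z^p$, where $p=1$ or $p=N$. These choices correspond to integer and to fractional powers of $L$. Let $\Pi={\rm diag}(1_N,0_M)$, and let $\omega$ run over the $p$-th roots of unity. A \emph{spectral projector} of $q$ is a formal series $P(z)=\sum_{i\ge i_0}P_iz^{-i}$ with locally Lipschitz coefficients such that
\begin{equation}\label{P}
D_UP=0,
\end{equation}
and such that the $P(\omega z)$ are mutually orthogonal idempotents with sum $\Pi+O(\lambda^{-1})$. Let $\cP$ be the set of pairs $(q,P)$, $q\in\cM$, which also satisfy
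\begin{equation}\label{bc}
P_i\in\cW,\quad P_i(x_*)=P_i(x^*)\quad\text{for all }i,\qquad P_i\in\cS\quad\text{for }i>p .
\end{equation}

The existence of $P$ is our substitute for smoothness. For $p=1$ it can be made explicit. Write $P=W\Pi W^{-1}$ with $W=\left(\begin{smallmatrix}1&\alpha\\ \beta&1\end{smallmatrix}\right)$ and $\alpha,\beta=O(\lambda^{-1})$. Then \eqref{P} says that $(W^\sigma)^{-1}(UW-\Delta W)$ is block diagonal. For the rows $\alpha_i$ and the columns $\beta_i$ this reads
\begin{equation}\label{riccati}
\begin{split}
\lambda\alpha_1&=\psi+u_N(\Delta\alpha_N+\alpha_N^\sigma\varphi\alpha_1)+\textstyle\sum_ju_{j-1}\alpha_j,\\
\alpha_{i+1}&=\Delta\alpha_i-b_i\alpha_1+\alpha_i^\sigma\varphi\alpha_1,\\
\lambda\beta_N^\sigma&=u_N\big(\varphi-\Delta\beta_1-\textstyle\sum_jb_j\beta_j^\sigma\big)+\beta_N^\sigma(u_0+\psi\beta_1),\\
\beta_i^\sigma&=-\Delta\beta_{i+1}+u_N^{-1}\beta_N^\sigma(u_i+\psi\beta_{i+1}).
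\end{split}
\end{equation}
These equations give the coefficients of $\alpha$ and $\beta^\sigma$ one after another, with no integration. So under \eqref{bc} the projector is determined by $q$, and the only requirement is that each step yield a function of the right class. For $p=N$, the choice of $P$ plays the role of the choice of a root $L^{1/N}$.

Define
\[
R_m=\sum_\omega(\omega z)^mP(\omega z)=p\sum_jP_{m+jp}\lambda^{-j},\qquad V_m=(R_m)_{\ge0},
\]
where the subscript denotes the polynomial part in $\lambda$. From \eqref{P} we get $P^\sigma(1+\mu U)=(1+\mu U)P$. Hence the series
\[
\Xi=\sum_i\Xi_iz^{-i}:=P(1+\mu U)^{-1}=(1+\mu U)^{-1}P^\sigma
\]
satisfies $\pi_0\Xi=P^\sigma A-AP$. Combining this with \eqref{P}, we obtain
\begin{equation}\label{lenard}
\pi_0\Xi_{i+p}=P_{i+p}^\sigma A-AP_{i+p}=-D_qP_i .
\end{equation}

\begin{theorem}\label{flows}
On every time scale the equations
\begin{equation}\label{hier}
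q_{t_m}=\Delta V_m+V_m^\sigma U-UV_m,\qquad P_{t_m}=[V_m,P],\qquad m\ge1,
\end{equation}
are compatible with all the conditions defining $\cP$, and they commute. Moreover, $q_{t_m}=p\,D_qP_m$.
\end{theorem}
\begin{proof}
Since $D_UR_m=0$, we have $D_UV_m=-D_U(R_m)_{<0}$. The left side is a polynomial in $\lambda$ and the right side has no positive powers. So both equal the constant term $p\,D_qP_m$. By \eqref{bc}, \eqref{lenard} and Lemma \ref{tangent}, this is a tangent vector.

The equation $P_{t_m}=[V_m,P]=-[(R_m)_{<0},P]$ respects the algebraic conditions on $P$, its order in $z$ and \eqref{bc}. By \eqref{prod} and \eqref{P},
\begin{equation}\label{DVP}
D_U(V_mP)=q_{t_m}P,\qquad D_U(PV_m)=P^\sigma q_{t_m}.
\end{equation}
Therefore $(D_UP)_{t_m}=D_U[V_m,P]+P^\sigma q_{t_m}-q_{t_m}P=0$.

Finally, $(R_m)_{t_{m'}}=[V_{m'},R_m]$ and $[R_{m'},R_m]=0$. The identity $[R_{m'}-V_{m'},R_m-V_m]_{\ge0}=0$ thus becomes
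\[
(V_m)_{t_{m'}}-(V_{m'})_{t_m}-[V_{m'},V_m]=0 .
\]
The flows commute on $q$ by \eqref{comm}, and on $P$ by the Jacobi identity.
\end{proof}

\section{Hamiltonian structures}\label{s6}

A covector is a linear functional on tangent vectors, for instance $\langle\xi,X\rangle=\int_\TT\tr(\xi X)\,\Delta x$ for a matrix $\xi$. We call $V\in\cW_{\mathfrak b}$ a \emph{potential} of a covector $\xi$ if
\begin{equation}\label{pot}
\langle\xi,\varrho_q(l)\rangle=(JV,l)\qquad\text{for all }l\in\mathfrak l .
\end{equation}
In terms of a potential, the two tensors are
\begin{equation}\label{pis}
\pi_0\xi=V^\sigma A-AV,\qquad \pi_1\xi=-D_qV .
\end{equation}
By \eqref{pair}, for a matrix $\xi$ the first equation is equivalent to \eqref{pot}. The second defines $\pi_1\xi$ whenever $D_qV$ is tangent. We call $\xi$ \emph{admissible} if it has a potential for which both matrices in \eqref{pis} are tangent. An admissible one-form is a smooth family of admissible covectors with a smooth family of potentials.

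As is usual for a nonlocal tensor \cite{Dorfman}, $\pi_1$ is a linear relation, the choice of $V$ corresponding to constants of integration. Its domain is large. Suppose that $\TT$ is compact and $T_c$ is invertible. For any tangent vector $X=\pi_0\zeta$ one can solve the linear equation $D_{q+cA}V=-X$, and then $\xi=(V-\mu\zeta A)T_c^{-1}$ satisfies $\pi_0\xi=V^\sigma A-AV$. Only the boundary condition on $V$ remains, so the range of $\pi_1-c\pi_0$ has finite codimension.

\begin{theorem}\label{pencil}
On every time scale $\pi_0$ is a Poisson tensor. Let $c\in\mathbb R$ and $\pi=\pi_1-c\pi_0$, let $\xi_1,\xi_2$ be admissible one-forms, and let $X_i=\pi\xi_i$. Then $\langle\xi_1,X_2\rangle=-\langle\xi_2,X_1\rangle$, the Koszul bracket
\[
[\xi_1,\xi_2]=\iota_{X_1}d\xi_2-\iota_{X_2}d\xi_1+d\langle\xi_2,X_1\rangle
\]
is admissible, and
\[
\pi[\xi_1,\xi_2]=[X_1,X_2].
\]
In particular, $\{H,H'\}=\langle dH',\pi\,dH\rangle$ is a Lie bracket on the functionals with admissible differentials, and it does not depend on the choice of potentials.
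\end{theorem}
\begin{proof}
We have $\langle\eta,\pi_0\xi\rangle=\int_\TT\tr\big((1+\mu q)(\xi A\eta-\eta A\xi)\big)\Delta x$. This is affine in $q$, so the Jacobi identity for $\pi_0$ reduces to that for the commutator of the associative product $\xi A\eta$. By Lemma \ref{tangent}, $\pi_0$ restricts to $\cM$.

Let $V_1,V_2$ be potentials of $\xi_1,\xi_2$. We show that $[\xi_1,\xi_2]$ has the potential
\[
V_{12}=\partial_{X_1}V_2-\partial_{X_2}V_1+[V_1,V_2]\in\cW_{\mathfrak b}.
\]
At a given $q$, this claim and the skew-symmetry are polynomial identities in $c$. We may therefore assume that $T_c$ is invertible everywhere. Write $\varrho=\varrho_{q+cA}$, which agrees with $\varrho_q$ on $\mathfrak l$. By Lemma \ref{tangent},
\[
X_i=-\varrho(JV_i)=\varrho(l_i)\quad\text{with }l_i\in\mathfrak l,\qquad\text{so}\qquad s_i:=JV_i+l_i\in\ker\varrho .
\]
Lemma \ref{iso} gives $0=(s_1,s_2)=(JV_1,l_2)+(JV_2,l_1)$, which is the skew-symmetry. It also shows that $\langle\xi_2,X_1\rangle$ does not depend on $V_1$.

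Let $Y=\varrho(l)$ with constant $l\in\mathfrak l$. To evaluate $d\xi_i$ at $q$ we may freeze $l_1$ and $l_2$. Then \eqref{pot}, \eqref{comm} and ad-invariance give
\begin{align*}
d\xi_2(X_1,Y)&=(J\partial_{X_1}V_2+[JV_2,l_1],\,l)-(J\partial_YV_2,l_1),\\
d\xi_1(X_2,Y)&=(J\partial_{X_2}V_1+[JV_1,l_2],\,l)-(J\partial_YV_1,l_2).
\end{align*}
We also have
\[
\partial_Y\langle\xi_2,X_1\rangle=(J\partial_YV_2,l_1)+(JV_2,\partial_Yl_1).
\]
Since $\varrho(s_1)$ vanishes identically, \eqref{comm} shows that $\partial_Ys_1-[l,s_1]\in\ker\varrho$. Pairing this element with $s_2$ and using Lemma \ref{iso}, we find
\[
(J\partial_YV_1,l_2)+(JV_2,\partial_Yl_1)=([s_1,s_2],l).
\]
The last four formulas combine to
\begin{align*}
\langle[\xi_1,\xi_2],Y\rangle
&=\big(J(\partial_{X_1}V_2-\partial_{X_2}V_1)+[JV_2,l_1]-[JV_1,l_2]+[s_1,s_2],\,l\big)\\
&=(JV_{12},l)+([l_1,l_2],l)=(JV_{12},l),
\end{align*}
which proves the claim.

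Applying \eqref{comm} to $X_i=-\varrho(JV_i)$ gives $[X_1,X_2]=-D_{q+cA}V_{12}$. Applying it to $X_i=\varrho(l_i)$ shows that this vector is tangent. The matrix $V_{12}^\sigma A-AV_{12}$ lies in $\cS$, because the $V_i^\sigma A-AV_i$ do. By \eqref{pot} and \eqref{pair} it is orthogonal to $\ker\pi_0$. As $\pi_0$ is pointwise skew-symmetric, the matrix lies in the image of $\pi_0$ and is tangent. Thus $[\xi_1,\xi_2]$ is admissible and $\pi[\xi_1,\xi_2]=[X_1,X_2]$.

For exact forms this says $\pi\,d\{H,H'\}=[\pi\,dH,\pi\,dH']$, which is the Jacobi identity.
\end{proof}

We turn to the Hamiltonians. Consider a smooth curve in $\cP$ whose velocity $\dot q$ is a tangent vector, and denote $\partial_z$ by a prime.

\begin{lemma}\label{tu}
The following identity holds:
\[
\tr(\Xi U')\dot{}\,-\tr(\Xi\dot q)'=\Delta\tr\big(P[\dot P,P']\big).
\]
\end{lemma}
\begin{proof}
Let $K$ be a derivative of $P$ or a commutator with $P$. Then $[P,[P,K]]=K$, and so for every matrix $Z$
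\begin{equation}\label{off}
\tr\big(P[K,[Z,P]]\big)=\tr(KZ).
\end{equation}

Where $\mu=0$ we have $\Xi=P$, $\Delta P=[U,P]$, $\Delta\dot P=[U,\dot P]+[\dot q,P]$ and $\Delta P'=[U,P']+[U',P]$. The commutators with $U$ cancel under the trace. By \eqref{off}, the right side of the identity is $\tr(\dot PU'-P'\dot q)$, as required.

Where $\mu\ne0$ put $\mathcal T=1+\mu U$, $Z_1=\mathcal T^{-1}\dot{\mathcal T}$ and $Z_2=\mathcal T^{-1}\mathcal T'$. The left side, multiplied by $\mu$, is
\[
\tr(PZ_2)\dot{}\,-\tr(PZ_1)'=\tr\big(\dot PZ_2-P'Z_1-P[Z_1,Z_2]\big).
\]
Since $P^\sigma=\mathcal TP\mathcal T^{-1}$, the right side, multiplied by $\mu$, is
\[
\tr\big(P\big[\dot P+[Z_1,P],\,P'+[Z_2,P]\big]\big)-\tr\big(P[\dot P,P']\big).
\]
The two expressions agree by \eqref{off}.
\end{proof}

For $m>-p$ define
\begin{equation}\label{H}
h_m=\frac{p^2}{m+p}\tr(A\,\Xi_{m+2p}),\qquad H_m=\int_\TT(h_m-h_m^0)\,\Delta x .
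\end{equation}
Here $h_m^0$ is the density at a base point, one such point being fixed in each class of points of $\cP$ joined by curves as above.

\begin{theorem}\label{biham}
On every time scale the integrals \eqref{H} converge, and $\dot H_m=\langle dH_m,\dot q\rangle$ with $dH_m=-p\,\Xi_{m+p}$. The hierarchy \eqref{hier} is bi-Hamiltonian:
\begin{equation}\label{bi}
q_{t_m}=\pi_0\,dH_m=\pi_1\,dH_{m-p},\qquad m\ge1 .
\end{equation}
Every $H_m$ is conserved by every flow. In particular, $H_1,H_2,\dots$ are in involution with respect to both tensors.
\end{theorem}
\begin{proof}
Since $U'=pz^{p-1}A$, the coefficient of $z^{-m-p-1}$ in Lemma \ref{tu} gives
\[
\dot h_m=-p\tr(\Xi_{m+p}\dot q)+\Delta w_m,\qquad w_m\in\cW,\quad w_m(x_*)=w_m(x^*).
\]
The matrices $\Xi_i$ may contain negative powers of $\mu$. However, $\dot q=\pi_0\eta$ with $\eta\in\cS$, so by \eqref{lenard}
\[
\tr(\Xi_i\dot q)=-\tr\big(\eta\,(P_i^\sigma A-AP_i)\big)\in\cS .
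\]
Hence $\dot h_m\in\cS$, uniformly along a compact curve. This proves the convergence and the formula for $dH_m$.

By \eqref{lenard}, $-pP_{m+p}$ is a potential of $dH_m$. Thus both $\pi_0dH_m$ and $\pi_1dH_{m-p}$ equal $p\,D_qP_m$, which is \eqref{bi}. Finally, \eqref{DVP} and the second formula in \eqref{prod} give the conservation laws
\[
\tr(\Xi\,q_{t_m})=\tr\big((1+\mu U)^{-1}D_U(PV_m)\big)=\Delta\tr(PV_m).
\]
Integrating and using \eqref{bc}, we get $\langle dH_{m'},q_{t_m}\rangle=0$ for all $m'$.
\end{proof}

Now let $\TT$ be regular. As in \cite{SBS}, let the fields, $\mu$ and $1/u_N$ lie in an algebra of $\Delta$-smooth functions closed under $\Delta$ and $E^{\pm1}$. Eliminating $f_2,\dots,f_n$ from \eqref{sys} gives a map $q\mapsto L$.

Let $\res$ denote the coefficient of $\delta^{-1}$. For a finite expression $Y$ in functions and $\delta^{\pm1}$ put
\begin{equation}\label{Res}
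\Res Y=\res Y\quad\text{if }\mu=0,\qquad
\Res Y=\frac1\mu(Y_{\ge0}-Y)\Big|_{\delta=-1/\mu}\quad\text{if }\mu\ne0 .
\end{equation}
The substitution respects the rule $\delta u=\Delta u+u^\sigma\delta$, so it is multiplicative. The function $\Res Y$ is the density of the trace of \cite{SBS}, except that we substitute into $Y$ itself and so avoid summing a series.

\begin{theorem}\label{regular}
Let $\TT$ be regular.
\begin{itemize}
\item[(i)] Each operator $K$ of order $N/p$ with $K^p=L$ defines a spectral projector, for which \eqref{hier} gives $L_{t_m}=[(K^m)_{\ge0},L]$ and $\psi_{t_m}=(K^m)_{\ge0}(\psi)$.
\item[(ii)] Let $\Gamma$ be a finite expression, regarded as the covector $\dot L\mapsto\int_\TT\Res(\Gamma\dot L)\,\Delta x$, and let
\[
\Delta(1+E+\dots+E^{N-1})\theta=\Res[\Gamma,L].
\]
If $\Gamma$ and $\theta$ vanish rapidly at the ends, together with their derivatives, then
\begin{align}
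\pi_0\Gamma&=[L,\Gamma_{<0}]+[\Gamma,L]_{<0}+\mu\Res[\Gamma,L],\label{lin}\\
\pi_1\Gamma&=L(\Gamma L)_{<0}-(L\Gamma)_{<0}L+(E^N\theta)L-L\theta .\label{quad}
\end{align}
\end{itemize}
\end{theorem}
The proof is given in the Appendix. Formula \eqref{lin} is the linear tensor of \cite{SBS}. For $\TT=\mathbb R$, formula \eqref{quad} is the Adler map with its usual Dirac correction.

It remains to treat $k=1$. A change of gauge $F\to\Omega F$, with $\Omega^{\pm1}\in\cW$ and $\Omega(x_*)=\Omega(x^*)$, acts by
\[
A\to\Omega^\sigma A\Omega^{-1},\qquad q\to(\Delta\Omega+\Omega^\sigma q)\Omega^{-1},\qquad \xi\to\Omega\xi(\Omega^\sigma)^{-1},
\]
and it conjugates $V$ and $P$. Formulas \eqref{hier} and \eqref{pis} are covariant and the $h_m$ are invariant. Regard $u_N$ and $a$ as additional variables, left fixed by both tensors. Then the flows and the pencil descend to gauge invariant quantities.

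We define the $k=1$ hierarchy by the change of variable $f_1\to f_1/\psi_1$, for fields with $\psi_1^{\pm1}\in\cW$ and $\psi_1(x_*)=\psi_1(x^*)$. On a regular time scale this replaces $L$ by $\psi_1^{-1}L\psi_1$. The new operator has a variable leading coefficient and a term $\delta^{-1}u_{-1}$, and every $k=1$ operator of \cite{SBS} arises in this way, with $\psi_1=1$. At $\psi_1=1$, Theorem \ref{regular} gives $(\psi_1)_{t_m}=(K^m)_0$. Hence the induced flows are $L_{t_m}=[(K^m)_{\ge1},L]$.

\section{Examples}\label{s7}

\paragraph{$\Delta$-differential AKNS.}
Let $N=M=1$, $u_1=1$ and $a=0$, so that
\[
U=\begin{pmatrix}\lambda-\mu\psi\varphi&-\psi\\ \varphi&0\end{pmatrix}.
\]
On any time scale the adjoint of $\Delta$ is given by $\Delta^\dag(g^\sigma)=-\Delta g$. The recursion \eqref{riccati} starts with $\alpha=\psi\lambda^{-1}+\psi^{[1]}\lambda^{-2}+\dots$ and $\beta^\sigma=\varphi\lambda^{-1}+\varphi^{[1]}\lambda^{-2}+\dots$, where
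\[
\psi^{[1]}=\Delta\psi+\mu\psi^2\varphi,\qquad \varphi^{[1]}=\Delta^\dag\varphi+\mu\psi\varphi^2 .
\]
In particular, $\varphi=\tilde\varphi^\sigma$ with $\tilde\varphi\in\cW$.

Let $H_\psi$ and $H_\varphi$ be the components of a covector. We can take a traceless potential, with
\[
V_{12}=H_\varphi,\qquad V_{21}^\sigma=-H_\psi,\qquad V_{11}=\vartheta,\qquad \Delta\vartheta=\psi H_\psi-\varphi H_\varphi .
\]
Then \eqref{pis} becomes
\[
\pi_0dH=\begin{pmatrix}H_\varphi\\-H_\psi\end{pmatrix},\qquad
\pi_1dH=\begin{pmatrix}(\Delta+\mu\psi\varphi)H_\varphi-\psi(\vartheta+\vartheta^\sigma)\\
-(\Delta^\dag+\mu\psi\varphi)H_\psi+\varphi(\vartheta+\vartheta^\sigma)\end{pmatrix}.
\]
On a regular time scale these are the two tensors of \cite{SBS}.

For $\psi,\varphi\in\cS$ one may also take $\mathfrak b=\{(v,-v):v\text{ diagonal}\}$ in Theorem \ref{pencil}. This fixes $\vartheta$ by $\vartheta(x_*)=-\vartheta(x^*)$. Then $\pi_1$ is a single-valued operator, defined at every $q$ on all covectors with $V_{12},V_{21}\in\cW\cap\cS$ vanishing at the ends.

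The first flow is $\psi_{t_1}=\psi^{[1]}$, $\varphi_{t_1}=-\varphi^{[1]}$, with
\[
H_1=\int_\TT\Big(\varphi\Delta\psi+\frac12\mu\psi^2\varphi^2\Big)\Delta x .
\]
The second flow is
\begin{align*}
\psi_{t_2}&=(\Delta+\mu\psi\varphi)\psi^{[1]}+\psi\,(1+E)(\psi\tilde\varphi),\\
\varphi_{t_2}&=-(\Delta^\dag+\mu\psi\varphi)\varphi^{[1]}-\varphi\,(1+E)(\psi\tilde\varphi).
\end{align*}
On $(-\infty,0]\cup[1,\infty)$ this is the classical AKNS system on each half-line. Continuity of the second coefficients of $\alpha$ and $\beta$ couples the half-lines by
\[
\psi_x(0)=\psi(1)-\psi(0)+\psi(0)^2\tilde\varphi(1),\qquad
\tilde\varphi_x(1)=\tilde\varphi(1)-\tilde\varphi(0)-\psi(0)\tilde\varphi(1)^2 .
\]
These are conditions of B\"acklund type, familiar from integrable defects \cite{CZ}. Ordinary $\Delta$-smoothness would miss the cubic terms.

\paragraph{$\Delta$-differential Kaup-Broer.}
In the previous example put $v=\psi^{[1]}/\psi$ and $w=\psi\varphi$. Then $\tilde u:=\psi^\sigma/\psi=1+\mu v-\mu^2w$, and every variation satisfies $\dot v=\tilde u\Delta(\dot\psi/\psi)+\mu\dot w$. The first flow and the linear tensor become
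\[
w_{t_1}=-\Delta^\dag(\tilde uw),\quad v_{t_1}=\tilde u\Delta v+\mu w_{t_1},\qquad
\pi_0=\begin{pmatrix}\tilde u\Delta\mu-\mu\Delta^\dag\tilde u&\tilde u\Delta\\-\Delta^\dag\tilde u&0\end{pmatrix}.
\]
These agree with \cite{SBS} and now hold on any time scale.

\paragraph{Solitons.}
The dressing matrix in the form of \cite{Sakh} gives fields with spectral projectors for all $N$ and $M$. Let $u_N=1$ and $a=0$, and let $U^0=C+\lambda A$ correspond to zero fields. Its projector $P^0$ is $\Pi$ for $p=1$ and $\frac1N\sum_{i=1}^N(U^0/z)^i$ for $p=N$.

Take constant $r\times r$ matrices $\Lambda_1,\Lambda_2$ with disjoint spectra, and solve the linear equations
\[
\Delta Y=CY+AY\Lambda_1,\qquad -\Delta Z=Z^\sigma C+\Lambda_2Z^\sigma A,\qquad S\Lambda_1-\Lambda_2S=ZY .
\]
They imply $\Delta S=Z^\sigma AY$. If $S$ is invertible, put $\hat Y=YS^{-1}$ and
\[
W=1-\hat Y(\lambda-\Lambda_2)^{-1}Z,\qquad q=C+A\hat YZ-(\hat YZ)^\sigma A .
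\]
Then $\Delta\hat Y=q\hat Y+A\hat Y\Lambda_2$, and hence $\Delta W=UW-W^\sigma U^0$. The determinant $\det W=\det(\lambda-\Lambda_1)/\det(\lambda-\Lambda_2)$ is constant, and $\tr q=0$ where $\mu=0$. So $\chi(q)=0$, and $P=WP^0W^{-1}$ is a spectral projector.

Let $R_m^0=\sum_jB_j\lambda^j$, and impose $Y_{t_m}=\sum_jB_jY\Lambda_1^j$ and $Z_{t_m}=-\sum_j\Lambda_2^jZB_j$. At each fixed $x$ the usual cancellation of poles \cite{Sakh} shows that $(W_{t_m}+WR_m^0)W^{-1}$ is a polynomial in $\lambda$. It therefore equals $V_m$, and $(q,P)$ solves \eqref{hier}.

For AKNS and $r=1$ we obtain
\[
\psi=\frac{(\kappa_2-\kappa_1)y_1y_2}{y_1+y_2},\qquad \tilde\varphi=\frac{\kappa_2-\kappa_1}{y_1+y_2},\qquad
y_i=e_{\kappa_i}(x)\exp\sum_m\kappa_i^mt_m,
\]
where $e_\kappa$ is the time scale exponential, $\Delta e_\kappa=\kappa e_\kappa$. Suppose that $\TT$ is unbounded in both directions and has bounded gaps, as does a periodically repeated Cantor set. For $\kappa_1>0>\kappa_2$ with $1+\kappa_2\sup\mu>0$, this solution is nonsingular, decays exponentially and satisfies \eqref{bc}. Since $\psi_{t_m}/\psi\to\kappa_1^m$ as $x\to-\infty$, the flows are linearly independent.

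\section{Conclusions}

Regularity is needed for the algebra of $\delta$-pseudo-differential operators, but not for the finite-field hierarchies or their bi-Hamiltonian structure. The trace form \eqref{trace} involves neither $E^{-1}$ nor an infinite series, and the three isotropic subalgebras of Lemma \ref{iso} yield the Jacobi identity on every time scale.

As in \cite{SBS}, integrability is meant here in the algebraic sense, and we have not studied the Cauchy problem. For $N>1$ the fractional flows are defined only for fields that admit a projector with $p=N$. We have not characterized these fields on a general time scale.

\section*{Appendix}

We prove Theorem \ref{regular}. There are a unique column $\bF$ and a unique row $\bG$ of operators such that
\[
(\delta-q)\bF=\be L,\qquad \bG(\delta-q)=Le_1^{\rm T},\qquad e_1^{\rm T}\bF=\bG\be=1 .
\]
For $i\le N$, the entry $F_i$ is a monic differential operator of order $i-1$, and $G_i$ has order $N-i$. The other entries are $F_{N+s}=\delta^{-1}\varphi_s$ and $G_{N+s}=-\psi_s\delta^{-1}$. From $L=\bG(\delta-q)\bF$ we get
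\begin{equation}\label{a0}
\dot L=-\bG\,\dot q\,\bF .
\end{equation}
The rules $(Y\delta)_{<0}=Y_{<0}\delta-\res Y$ and $(\delta Y)_{<0}=\delta Y_{<0}-E\res Y$ give
\begin{equation}\label{a1}
\begin{split}
\res(Z\bG)&=(Z\bG)_{<0}(\delta-q)-(ZL)_{<0}e_1^{\rm T},\\
E\res(\bF Z)&=(\delta-q)(\bF Z)_{<0}-\be(LZ)_{<0}.
\end{split}
\end{equation}
Multiplying by $\bF$ and by $\bG$ respectively, we obtain
\begin{equation}\label{a2}
\res(Z\bG)\,\bF=Z_{<0}L-(ZL)_{<0},\qquad \bG\,\big(E\res(\bF Z)\big)=LZ_{<0}-(LZ)_{<0}.
\end{equation}
Let $V(\Gamma)=\res(\bF\Gamma\bG)$. Then $e_1^{\rm T}V(\Gamma)=\res(\Gamma\bG)$ and $V(\Gamma)^\sigma\be=E\res(\bF\Gamma)$. Since $D_qV=(\delta-q)V-V^\sigma(\delta-q)$, two applications of \eqref{a1} yield
\begin{equation}\label{a3}
\begin{split}
D_qV(\Gamma)&=\be(L\Gamma\bG)_{<0}(\delta-q)-(\delta-q)(\bF\Gamma L)_{<0}e_1^{\rm T}\\
&=AV(L\Gamma)-V(\Gamma L)^\sigma A .
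\end{split}
\end{equation}

\paragraph{Part (i).}
Put $P_i=\frac1pV(K^{i-p})$. Then \eqref{a3} gives \eqref{P}. To check the algebraic conditions, let
\[
\gamma(Z)=\sum_j\gamma_j(Z)\lambda^{-j},\qquad \gamma_j(Z)=\res(ZL^{j-1}\bG),
\]
so that $R_m=\gamma(\bF K^m)$. By \eqref{a2}, the sum $\sum_j\gamma_j(Z)\bF L^{-j}$ telescopes to $Z$. The map $\gamma$ is left linear over functions, continuous for the filtration by order, and satisfies $\gamma(ZL)=\lambda\gamma(Z)$. Hence $\gamma(ZK^m)=\gamma(Z)R_m$, and therefore
\[
R_{m'}R_m=R_{m'+m},\qquad R_{m+p}=\lambda R_m .
\]
As $P=\frac1p\sum_{m=1}^pR_mz^{-m}$, the $P(\omega z)$ are orthogonal idempotents with sum $R_0$.

Counting orders shows that $R_0=V(L^{-1})+O(\lambda^{-1})$ and that the last $M$ columns of $V(L^{-1})$ vanish. By \eqref{a2}, $V(L^{-1})\bF=\bF_{\ge0}$, so $V(L^{-1})=\Pi$. Thus $P$ is a spectral projector.

Now $q_{t_m}=AV(K^m)-V(K^m)^\sigma A$. By \eqref{a0} and \eqref{a2}, $L_{t_m}=[L,(K^m)_{<0}]=[(K^m)_{\ge0},L]$. The entry $(N,N+s)$ of $q_{t_m}$ gives $(\psi_s)_{t_m}=\res(K^m\psi_s\delta^{-1})=(K^m)_{\ge0}(\psi_s)$.

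\paragraph{Part (ii).}
Definition \eqref{Res} and the two rules preceding \eqref{a1} imply
\[
\Res(fYg)=fg\Res Y,\qquad \Res Y+\mu\Res(Y\delta)=\res Y,\qquad \Res[\delta,Y]=\Delta\res Y .
\]
Since $[\delta^{-1},Y]=-[\delta,\delta^{-1}Y\delta^{-1}]$, the integral of $\Res$ vanishes on commutators, up to boundary terms. By \eqref{a0}, the covector $\Gamma$ therefore corresponds to the matrix $\xi=-\Res(\bF\Gamma\bG)$.

Let $V=V(\Gamma)$ and $\nu=\Res[\Gamma,L]$. The same three rules give
\[
-\xi T=V-\mu\Res(\bF\Gamma L)e_1^{\rm T},\qquad -T\xi=V^\sigma-\mu\,\be\Res(L\Gamma\bG),\qquad \Delta\tr V=-\nu .
\]
Thus $-\pi_0\xi=V^\sigma A-AV+\mu\nu A$, and \eqref{lin} follows from \eqref{a0} and \eqref{a2}.

Define a lower triangular matrix $\Theta$ by $F_i\theta=\sum_{j\le i}\Theta_{ij}F_j$ for $i\le N$, with all other entries zero. Then $\Theta_{ii}=E^{i-1}\theta$ for $i\le N$, so
\[
\Delta\tr\Theta=\nu,\qquad \Theta^\sigma A-A\Theta=(E^N\theta-\theta)A=\mu\nu A .
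\]
Hence $-(V+\Theta)$ is a potential of $\xi$.

We check that $D_q(V+\Theta)$ is tangent. For $i<N$, the $i$-th row of $D_q\Theta$ has zeros in its last $M$ places and annihilates $\bF$, so it vanishes. The row $N+s$ is $-\varphi_s\theta e_1^{\rm T}$. Together with \eqref{a3}, this shows that $D_q(V+\Theta)$ has the required support. The remaining condition follows from \eqref{prod}, because $\Delta\tr(V+\Theta)=0$.

So $\pi_1\xi=D_q(V+\Theta)$. Finally,
\[
-\bG(D_qV)\bF=L(\Gamma L)_{<0}-(L\Gamma)_{<0}L,\qquad -\bG(D_q\Theta)\bF=(E^N\theta)L-L\theta,
\]
and \eqref{quad} follows from \eqref{a0}.

\end{document}
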